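\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Faces of Klein sails and trilogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We compute in closed form the relative frequencies of the faces of Klein's continued fractions in $\R^3$, and we find the faces whose relative frequency is highest.

The sail of a simplicial cone is the boundary of the convex hull of its non-zero lattice points. In the plane a sail encodes an ordinary continued fraction. An edge of integer length $k$ then has the Gauss--Kuzmin weight $\log\frac{(k+1)^2}{k(k+2)}$, the logarithm of a cross-ratio. Arnold \cite{A} asked for the corresponding statistics in higher dimensions, and Kontsevich and Suhov \cite{KS} proved that they exist. Karpenkov \cite{K1} wrote the relative frequency $\mu(F)$ of a polygon $F$ in $\R^3$ as a six-dimensional integral. He approximated it for several polygons and remarked that an explicit evaluation did not seem feasible. Illarionov \cite{I1,I2} obtained asymptotic formulas for average numbers of faces. Recently Aggarwal and Andritsch \cite{AA} proved that the sum of all relative frequencies in $\R^3$ is finite, which settles Problems 16 and 17 of \cite{K2} in this dimension. Problem 15 of that list, posed earlier in \cite[Problem 1]{K1}, asks for the faces of highest relative frequency.

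Our first theorem expresses every $\mu(F)$ as an explicit finite combination of trilogarithms, dilogarithms and logarithms at rational points. The cross-ratio is replaced by the triple ratio of three flags. As far as we know, no exact value of a positive $\mu(F)$ was known before. Our second theorem solves Karpenkov's problem in $\R^3$: the maximum of $\mu$ is attained exactly at two empty triangles, at integer distances one and two from the origin.

The plan is as follows. We cut the dual cone of $F$ into chambers on which finitely many linear forms have constant sign. This writes $\mu(F)$ as a sum of integrals of $\det^{-3}$ over products of three cones. We find a differential equation for such an integral as one facet moves, and we solve it by trilogarithms. For the second theorem we pass to sublattices, which reduces the problem to comparing one triangle with one square.

\section{Relative frequencies and trilogarithms}

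Here we fix the notation and state the results. Vectors of $\R^3$ are also regarded as linear forms, by the scalar product.

\begin{definition}
\begin{enumerate}
\item For $x,y,z\in\R^3$ put $D=\det(x,y,z)$ and
$$C(x,y,z)=\{p\in\R^3\mid x(p)\ge0,\ y(p)\ge0,\ z(p)\ge0\}.$$
Let $\omega(x)=x_1dx_2dx_3+x_2dx_3dx_1+x_3dx_1dx_2$. The measure
$|D|^{-3}\omega(x)\omega(y)\omega(z)$ on unordered triples of rays defines a $GL_3(\R)$-invariant measure on the set of simplicial cones.
\item A \emph{polygon} is a two-dimensional convex polygon with vertices in $\Z^3$ whose plane does not contain $0$. Let $R(F)$ be the set of simplicial cones $C$ such that $F$ is a face of $\conv(C\cap\Z^3-\{0\})$. The \emph{relative frequency} $\mu(F)$ is the measure of $R(F)$.
\end{enumerate}
\end{definition}

The normalization of \cite{K1} is $8\mu$. By invariance, we may use any linear coordinates, with $\Z^3$ replaced by the corresponding lattice.

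\begin{definition}
For real $v$ we put
$$\Li_2(v)=-\int_0^v\log|1-t|\,\frac{dt}t,\qquad \Li_3(v)=\int_0^v\Li_2(t)\frac{dt}t,$$
\begin{align*}
S(v)&=\frac12\int_0^v\log^2|1-t|\,\frac{dt}t\\
&=\zeta(3)-\Li_3(1-v)+\log|1-v|\Li_2(1-v)+\tfrac12\log|v|\log^2|1-v|.
\end{align*}
Let $\mathcal T$ be the $\Q$-linear span of the numbers $\Li_3(a)$, $\Li_2(a)\log b$ and $\log b\log b'\log b''$, where $a\in\Q$ and $b,b',b''\in\Q_{>0}$.
\end{definition}

The functions $S$ and $\Li_2$ are locally H\"older continuous. The classical inversion formulas give, for $v\to\pm\infty$,
\begin{equation}\label{inf}
S(v)=\tfrac16\log^3|v|+\zeta(3)+O(|v|^{-1/2}),\quad
\Li_2(v)=-\tfrac12\log^2|v|+c_\pm+O(|v|^{-1/2}),
\end{equation}
where $c_+=\pi^2/3$ and $c_-=-\pi^2/6$.

\begin{definition}
Let $P_1,P_2,P_3$ be pointed three-dimensional polyhedral cones. Fix a generator of each extreme ray and an inner normal of each facet.
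\begin{enumerate}
\item A \emph{flag} of $P_i$ is a pair $(x,\ell)$, where $\ell$ is the normal of a facet and $x$ generates one of its two rays. Let $x'$ generate the other ray. The \emph{sign} of the flag is $+1$ if $x'\times x$ is a positive multiple of $\ell$, and $-1$ otherwise.
\item We put
$$J(P_1,P_2,P_3)=\int_{P_1\times P_2\times P_3}\frac{\omega(x)\omega(y)\omega(z)}{|D|^3},$$
the integral being over triples of rays. The triple of cones is \emph{positive} if $D(x,y,z)>0$ for all non-zero $x\in P_1$, $y\in P_2$, $z\in P_3$.
\item For flags $(x,\ell_1),(y,\ell_2),(z,\ell_3)$ of a positive triple, let $\varepsilon$ be the product of their signs, and put
$$\Delta=\det(\ell_1,\ell_2,\ell_3),\quad A=\ell_1(y)\ell_2(z)\ell_3(x),\quad B=\ell_1(z)\ell_2(x)\ell_3(y).$$
Multiplying the two determinants gives $\Delta D=A+B$. If $\Delta\ne0$, we put $v=B/(\Delta D)$ and
$$T=S(v)-\Li_2(v)\log|\Delta|-\tfrac12\log D\,\log^2|\Delta|.$$
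\end{enumerate}
\end{definition}

We can now state the two main theorems.

\begin{theorem}\label{main1}
\begin{enumerate}
\item Let $(P_1,P_2,P_3)$ be a positive triple. Assume that $\Delta$ vanishes only when two of $\ell_1,\ell_2,\ell_3$ are proportional. Then
\begin{equation}\label{formula}
J(P_1,P_2,P_3)=\frac12\sum\varepsilon\,T,
\end{equation}
where the sum is over the triples of flags with $\Delta\neq0$.
\item For every polygon $F$ we have $\mu(F)\in\mathcal T$. More precisely, $\mu(F)$ is the finite sum of integrals $J$ given in Proposition \ref{chambers}. Each of them is the constant term of an expression (\ref{formula}), as described in Section \ref{final}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
Let $F_0=\conv\{e_1,e_2,e_3\}$ and $F_0'=\conv\{e_1+e_2,\,e_2+e_3,\,e_3+e_1\}$. Then $\mu(F)\le\mu(F_0)$ for every polygon $F$. Equality holds if and only if $F$ is $GL_3(\Z)$-equivalent to $F_0$ or $F_0'$.
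\end{theorem}

\begin{remark}
\begin{enumerate}
\item The quotient $B/A$ is the triple ratio of the three flags \cite{FG}. Triple ratios also occur in Goncharov's work on the trilogarithm \cite{G}. Proposition \ref{ode} is modelled on Schl\"afli's formula and on the differential equations of Aomoto's polylogarithms \cite{Ao}.
\item Karpenkov \cite{K1} observed that $R(F)$ is often a finite union of products in dual coordinates. He also noted the equality of frequencies at distances one and two.
\item Passing from cones to the space of lattices divides $\mu(F)$ by the order of the stabilizer of $F$. Theorem \ref{main2} concerns $\mu$ itself, as in \cite{K1,K2}. We do not rank these quotients, and we do not evaluate the infinite sum of all frequencies.
\end{enumerate}
\end{remark}

\section{Reduction to products of three cones}

We first show that finitely many lattice points decide whether $F$ is a face. Let $F$ lie in the plane $h=r$, where $h$ is a primitive integral form and $r\ge1$. Put
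$$X=\{p\in\Z^3\mid 0<h(p)\le r\}-F,\qquad \bar p=rp/h(p).$$
Let $F^+$ be obtained by moving every edge of $F$ outwards by $r$ lattice units in its plane. The set $X_0=\{p\in X\mid\bar p\in F^+\}$ is finite.

\begin{lemma}\label{test}
Let $C$ be a closed convex cone containing $F$ and disjoint from $X_0$. Then $C\cap X=\emptyset$, and $h>0$ on $C-\{0\}$. Hence a simplicial cone belongs to $R(F)$ if and only if it contains $F$ and is disjoint from $X_0$.
\end{lemma}

\begin{proof}
Suppose that $C\cap X\neq\emptyset$. Choose $p$ in it such that $\conv(F,\bar p)$ contains as few points $\bar q$, $q\in X$, as possible. Since $\bar p\notin F^+$, there are lattice coordinates in the plane such that an edge of $F$ contains $(0,0)$ and $(1,0)$, $F$ lies in the lower half-plane, and $\bar p=(\xi H,H)$ with $H>r$.

Take an integer $j\in[\xi-1/H,\ \xi+1-1/H]$, and consider the triangle with vertices $(0,0)$, $(1,0)$, $\bar p$. If $j\ge\xi$, it contains the lattice point $(j,1)$. If $j<\xi$, it contains $\bar p-r(j,1)$, which is $\bar q$ for $q=p-h(p)(j,1)$. In both cases we obtain $q\in C\cap X$ such that $\bar q$ lies in the triangle at a height strictly between $0$ and $H$. This contradicts the choice of $p$.

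Suppose that $h(w)\le0$ for a non-zero $w\in C$. After adding a non-negative multiple of a suitable point of $F$, we may assume that $h(w)=0$ and $w\neq0$. Then $C$ contains the half-strip $F+\R_{\ge0}w$. This set contains infinitely many lattice points: this is clear if the direction of $w$ is rational, and it follows from Kronecker's theorem otherwise. Thus $C$ meets $X$, a contradiction.

Finally, $C\in R(F)$ means that $F\subset C$ and that all non-zero lattice points of $C$ with $h\le r$ lie in $F$.
\end{proof}

The planes $p^\perp$, $p\in X_0$, cut the cone $\{x\mid x\ge0\text{ on }F\}$ into finitely many rational chambers. We call a triple of chambers \emph{admissible} if every $p\in X_0$ is negative on the interior of at least one of them.

\begin{proposition}\label{chambers}
The determinant does not vanish on the product of the interiors of an admissible triple. We have
$$\mu(F)=\sum J(P_1,P_2,P_3)<\infty,$$
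where the sum is over the unordered admissible triples.
\end{proposition}

\begin{proof}
For $(x,y,z)$ in such a product, $C(x,y,z)$ contains no line by Lemma \ref{test}, so $D\ne0$. In particular the three chambers are distinct. By the same lemma, these products partition $R(F)$ up to a null set.

It remains to prove finiteness. A cone in $R(F)$ meets the plane of $F$ in a triangle $\Theta$ whose lattice points span the convex set $F$. By uniqueness of the invariant measure, our measure is a constant multiple of $|\Theta|^{-3}d\Theta$, where $|\Theta|$ is the lattice area and $d\Theta$ is Lebesgue measure on the three vertices. An orbit of the affine lattice group of the plane contains a bounded number of these triangles, since $F$ has finitely many symmetries. Modulo this group, the triangles of area at most $a$ have volume $ca^2$ with $c<\infty$. Since $|\Theta|\ge1/2$, the integral converges.
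\end{proof}

\section{Integration over two cones and a differential equation}

In this section $(P_1,P_2,P_3)$ is a positive triple in \emph{general position}, which means that any three of all their facet normals are independent. We write $\varepsilon_1,\varepsilon_2$ for the signs of the first two flags, and
$$G(z)=\int_{P_1\times P_2}D(x,y,z)^{-3}\,\omega(x)\omega(y)\qquad(z\in P_3-\{0\}).$$

\begin{lemma}\label{two}
Let $h$ be any linear form with $h(z)=1$. Assume that no facet normal of $P_1$ or $P_2$ vanishes at $z$. Then
$$G(z)=\frac12\sum_{(x,\ell_1),(y,\ell_2)}\varepsilon_1\varepsilon_2\,\log D(x,y,z)\,\frac{\det(\ell_1,\ell_2,h)}{\ell_1(z)\ell_2(z)}.$$
\end{lemma}

\begin{proof}
Both sides are $SL_3(\R)$-invariant, so we may assume that $z=h=(0,0,1)$. By positivity, the projections of $P_1$ and $P_2$ along $z$ lie in a common open half-plane. We may therefore take $x=(1,s,*)$ and $y=(1,t,*)$, so that $D=t-s$.

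Let $\varphi_1(s)$ and $\varphi_2(t)$ be the lengths of the vertical sections of the two cones. These functions are continuous and piecewise linear, and their supports are disjoint and compact. Integration by parts gives
\begin{equation}\label{parts}
2G(z)=2\iint\frac{\varphi_1\varphi_2}{(t-s)^3}\,ds\,dt
=\iint\frac{\varphi_1\varphi_2'-\varphi_1'\varphi_2+(t-s)\varphi_1'\varphi_2'}{(t-s)^2}\,ds\,dt.
\end{equation}
Indeed, the three terms on the right contribute $2G$, $2G$ and $-2G$.

A facet of $P_1$ with normal $\ell_1=(a_1,b_1,c_1)$ contributes $(a_1+b_1s)/|c_1|$ to $\varphi_1$ over its projection, and similarly for $P_2$. Thus a pair of facets contributes the constant
$$(a_1b_2-a_2b_1)/|c_1c_2|=\det(\ell_1,\ell_2,h)/|c_1c_2|$$
to the last numerator in (\ref{parts}), over a rectangle. The flag of sign $+1$ lies over the right end of the projected facet exactly when $c_i>0$. Since $\partial_s\partial_t\log(t-s)=(t-s)^{-2}$, the integral of $(t-s)^{-2}$ over the rectangle is $\operatorname{sign}(c_1c_2)\sum\varepsilon_1\varepsilon_2\log D$. Finally $c_i=\ell_i(z)$.
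\end{proof}

We now sweep $P_3$ by a moving plane. Put
$$P_3(\tau)=P_3\cap\{\ell+\tau h\ge0\},\qquad J(\tau)=J(P_1,P_2,P_3(\tau)),$$
where $h>0$ on $P_3-\{0\}$. We normalize the generators of $P_3(\tau)$ by $h=1$. We choose $\ell$ and $h$ generically, so that the moving plane passes through the lines $m^\perp\cap m'^\perp$ one at a time; here $m,m'$ run over the facet normals of $P_1,P_2,P_3$. The finitely many values of $\tau$ at which this happens are called \emph{exceptional}. We put
$$\alpha=\log|A|,\qquad\beta=\log|B|,\qquad\gamma=\log D,\qquad\delta=\log|\Delta|,$$
so that $\log|v|=\beta-\gamma-\delta$ and $\log|1-v|=\alpha-\gamma-\delta$.

\begin{proposition}\label{ode}
Away from the exceptional values,
\begin{equation}\label{schlafli}
dJ=\frac12\sum\varepsilon\left(-\Li_2(v)-\tfrac12(\alpha-\gamma)^2-\gamma\delta\right)d\delta,
\end{equation}
where the sum is over all triples of flags of $P_1,P_2,P_3(\tau)$.
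\end{proposition}

\begin{proof}
Only the moving facet, with normal $\ell_3=\ell+\tau h$, has $d\delta\neq0$. Parametrize its section by $h=1$ linearly as $z(\sigma)$, $0\le\sigma\le1$, from the flag of sign $-1$ to the flag of sign $+1$. Then $z\times z'=c\,\ell_3$ with $c>0$, and
$$\frac{dJ}{d\tau}=\int_0^1G(z)\,c\,d\sigma,\qquad
d\log\left|\frac{\ell_2(z)}{\ell_1(z)}\right|=\frac{c\,\Delta\,d\sigma}{\ell_1(z)\ell_2(z)}.$$
We apply Lemma \ref{two} with this $h$, for which $\det(\ell_1,\ell_2,h)=d\Delta/d\tau$. It gives
$$dJ=\frac12\sum_{\ell_1,\ell_2}K\,d\delta,\qquad
K=\int_{\sigma=0}^1\Big(\sum_{x,y}\varepsilon_1\varepsilon_2\,\gamma\Big)\,d\log\left|\frac{\ell_2(z)}{\ell_1(z)}\right|,$$
where $x,y$ run over the rays of the two facets. The inner sum vanishes where $\ell_1(z)\ell_2(z)=0$, because there $D$ is a product of a function of $x$ and a function of $y$. So the integrand has no poles.

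The signed sum over $x,y$ kills $\alpha$ and $\delta$, so we may replace $\gamma$ by $-\log|1-v|$. Also $d\log|\ell_2(z)/\ell_1(z)|=d\log|(1-v)/v|$. Hence the integrand has the primitive
$$\sum_{x,y}\varepsilon_1\varepsilon_2\left(-\Li_2(v)-\tfrac12(\alpha-\gamma-\delta)^2\right).$$
This primitive is continuous even where $\ell_2(z)=0$. Indeed, its singular part is $\log|\ell_2(z)|\sum\varepsilon_1\varepsilon_2\gamma$, which tends to $0$. The terms $\alpha\delta$ and $\delta^2$ cancel in the signed sum, and (\ref{schlafli}) follows.
\end{proof}

\section{Comparison with trilogarithms}

In this section we solve (\ref{schlafli}). We keep the notation of the previous section.

\begin{proposition}\label{generic}
Formula (\ref{formula}) holds for positive triples in general position.
\end{proposition}

\begin{proof}
Let $\Sigma(\tau)$ be the right hand side of (\ref{formula}) for $P_1,P_2,P_3(\tau)$. It is $0$ while $P_3(\tau)=\{0\}$.

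Step 1. We show that $d\Sigma=dJ$ away from the exceptional values. Differentiating $T$ gives
$$dT=\left(-\Li_2(v)-\tfrac12(\alpha-\gamma)^2-\gamma\delta\right)d\delta
+\tfrac12(\alpha-\gamma)^2(d\beta-d\gamma)-\tfrac12\delta^2(d\beta-d\delta).$$
Every ray and every facet belongs to two flags, and these have opposite signs. So a term which is independent of one of $x,y,z,\ell_1,\ell_2,\ell_3$ has signed sum zero.

Expand each of $\alpha$ and $\beta$ as a sum of three logarithms. The terms of $(\alpha-\gamma)^2(d\beta-d\gamma)$ which contain $\gamma$ or $d\gamma$ involve at most two normals. The terms of $\delta^2(d\beta-d\delta)$ involve at most one ray. A term of $\alpha^2d\beta$ involves two factors of $A$ and one factor of $B$. If the two factors of $A$ are distinct, the two remaining variables form the third factor of $A$, which is not a factor of $B$. So such a term also omits a variable. Only the first term of $dT$ survives, and Proposition \ref{ode} applies.

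Step 2. We show that $\Sigma$ has no jump at an exceptional value $\tau_0$. Note that $T$ is continuous wherever $\Delta\ne0$. When the moving plane passes through a ray of $P_3$, flags appear or disappear in pairs. The flags of a pair have the same normal and opposite signs, and their rays have the same limit. So there is no jump, and this includes the beginning and the end of the sweep.

It remains to treat a pair $\ell_1,\ell_2$ for which $\Delta(\tau_0)=0$. For the eight triples of flags concerned, $B(\tau_0)\ne0$ by genericity, so $v\to\infty$. By (\ref{inf}),
$$T=\tfrac16(\beta-\gamma)^3+\zeta(3)-\tfrac12\beta\delta^2+\tfrac13\delta^3-c_{\operatorname{sign}v}\,\delta+o(1).$$
The signed sum over the eight triples kills $\zeta(3)$, $\beta\delta^2$ and $\delta^3$. Since $\operatorname{sign}v=\operatorname{sign}(\Delta B)$, it also kills the term with $c_{\operatorname{sign}v}$, unless $\ell_2$, $\ell_3$, $\ell_1$ change sign on the first, second and third facet respectively. In that case the common line of the three planes at $\tau_0$ would meet each facet in a ray, which contradicts $D>0$. Thus both one-sided limits of the signed sum equal $\frac16\sum\varepsilon(\beta-\gamma)^3$.

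The function $J(\tau)$ is continuous, and $J=\Sigma=0$ for $\tau\ll0$. Hence $J=\Sigma$ for $\tau\gg0$, where $P_3(\tau)=P_3$.
\end{proof}

\begin{proposition}\label{special}
Theorem \ref{main1} (1) holds.
\end{proposition}

\begin{proof}
Replace each facet normal $m$ by $m+\tau h_m$, with generic vectors $h_m$. For small $\tau>0$ Proposition \ref{generic} applies. As $\tau\to0$, the integral $J$ converges, and so do the terms with $\Delta(0)\ne0$.

Consider three facets with $\Delta(0)=0$. By cyclic symmetry we may assume that $\ell_1$ and $\ell_2$ are proportional at $\tau=0$. At $\tau=0$ we then have $D=c(x,y)\ell_1(z)$. In particular $\ell_1(z)\neq0$, so $\ell_3$ is not proportional to $\ell_1$, and $\Delta(\tau)$ has a simple zero. As $\ell_2(x)=O(\tau)$, the number
$$v=\frac{\ell_2(x)}{\Delta}\cdot\ell_3(y)\cdot\frac{\ell_1(z)}{D}$$
is bounded, and its values for the two rays $z$ differ by $O(\tau)$. The signed sum of $\gamma$ over the eight triples is also $O(\tau)$. By H\"older continuity, the signed sum of $T$ tends to $0$.
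\end{proof}

\begin{example}
Let $k\ge2$, $n=k^2+k+1$, $a=k+1$ and $b=k^2+1$. Let $F_k$ be the triangle $\conv\{e_1,e_2,e_3\}$ in the lattice $\Z^3+\Z(a,b,-1)/n$. It has integer area $n$, and the lattice is invariant under cyclic shifts of the coordinates.

A form which is non-negative on $F_k$ and negative at $(a,b,-1)$ has its third coefficient strictly largest. So this point and its two shifts must be excluded by three different forms. These lie in the cone $P_1$ spanned by $(1,0,0)$, $(a,1,0)$, $(b,0,1)$ and in its shifts $P_2$, $P_3$.

Conversely, forms in the interiors of these cones exclude every lattice point of the plane outside $F_k$. Up to a shift, such a point is $(p_1,p_2,-j)/n$ with $j\ge1$, $p_1=ja-in$ and $p_2=jb-(j-1-i)n$ for an integer $i$. If $0\le i<j$, the third form excludes it. If $i<0$, then $p_2\le-jk$, and $k^3\ge n+1$ gives $p_1\le b|p_2|$, so the second form excludes it. If $i\ge j$, then $p_1\le-jk^2$ and $p_2\le a|p_1|$, so the first form excludes it. Hence $\mu(F_k)=J(P_1,P_2,P_3)$.

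The normals of $P_1$ are $e_2$, $e_3$ and $q_1=(1,-a,-b)$. Let $q_2,q_3$ be the shifts of $q_1$, and put
$$s=ab-1,\quad t=a^2+b,\quad u=b^2+a,\quad N=a^3+b^3+3ab-1,\quad\lambda_c=\log(1+c^{-3}).$$
The table lists the triples of facets which contribute to (\ref{formula}), up to shifts. The number of distinct shifts is $\nu$. The symbol $[\rho]$ stands for $S(v)-\Li_2(v)\log|\Delta|$ at $v=\rho/(1+\rho)$.
$$\begin{array}{c|c|c|l|c}
\text{normals}&\nu&|\Delta|&W=\sum\varepsilon\,[B/A]&\Gamma=\sum\varepsilon\log D\\ \hline
e_3,e_1,e_2&1&1&[a^3]-[\infty]&\text{not needed}\\
e_2,e_3,e_1&1&1&-[b^{-3}]&\text{not needed}\\
q_1,e_1,e_2&3&b&[s]-[a^2s/t]&-\lambda_a\\
q_1,e_3,e_1&3&a&[u/(b^2s)]-[1/s]&\lambda_b\\
q_1,q_2,e_1&3&t&2[u/(as)]-[u^2/(bs^2)]-[b/a^2]&-\lambda_b\\
q_1,q_2,e_2&3&u&[b^2/a]+[as^2/t^2]-2[bs/t]&\lambda_a\\
q_1,q_2,q_3&1&N&[u^3/s^3]-3[u^2/(st)]+3[su/t^2]-[s^3/t^3]&\lambda_b-\lambda_a
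\end{array}$$
Summing over the rows, we obtain
$$\mu(F_k)=\frac12\sum\nu\left(W-\tfrac12\Gamma\log^2|\Delta|\right).$$
For $k=2$ this gives $8\mu(F_2)\approx3.156\cdot10^{-4}$, in agreement with the numerical integration in \cite{K1}.
\end{example}

\section{Estimates for the empty triangle and the square}

Theorem \ref{main2} needs one numerical comparison. Let $Q$ be a unit lattice square at integer distance one from the origin.

\begin{lemma}\label{triangle}
We have $\mu(F_0)>0.027$.
\end{lemma}

\begin{proof}
Below, $\{i,j,k\}=\{1,2,3\}$. A cone containing $F_0$ lies in $R(F_0)$ as soon as it omits the twelve points
$$e_j+e_k-e_i,\qquad 2e_j-e_i,\qquad 3e_j-e_i-e_k.$$
Indeed, let $p\notin F_0$ be an integer point with coordinate sum $1$. Up to a permutation, either $p=(-a,b,c)$ with $1\le b,c\le a$, or $p=(a,-b,-c)$ with $b\ge c\ge0$ and $b\ge1$. In the first case $(-1,1,1)-p/a$ has non-negative coordinates. In the second case so has $(2,-1,0)-p/b$ if $b>c$, and $(3,-1,-1)-p/b$ if $b=c$.

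Take the three forms to be the rows of a matrix $(m_{ij})$ with $m_{ii}=1$, $m_{ij}>0$ and $m_{ij}+m_{ik}<1$. Then $D>0$, and row $i$ excludes $e_j+e_k-e_i$. The point $2e_j-e_i$ is excluded if $m_{ij}<1/2$ or $m_{ki}>2m_{kj}$. The point $3e_j-e_i-e_k$ is excluded if $3m_{ij}<1+m_{ik}$ or $3m_{kj}<1+m_{ki}$.

Let $w>w'$ be the off-diagonal entries of a row. We write $i\to j$ if $m_{ij}=w$. The entry $w'$ always satisfies $w'<1/2$ and $3w'<1+w$. Call the row \emph{steep} if $w>2w'$, \emph{small} if $w<1/2$, and \emph{tiny} if $3w<1+w'$. Tiny rows are small. For a fixed arrow, the areas in units of $1/240$ are:
$$\begin{array}{c|ccc}&\text{all}&\text{small}&\text{tiny}\\ \hline
\text{all}&60&30&20\\ \text{steep}&40&15&8\end{array}$$
The following disjoint sets lie in $R(F_0)$. We use
$$D=1-\sum_{i<j}m_{ij}m_{ji}+m_{12}m_{23}m_{31}+m_{13}m_{32}m_{21}.$$
\begin{enumerate}
\item The arrows form a $3$-cycle (two patterns), and all rows are steep. The volume is $40^3$. The centroid of a steep row is $(5/9,1/9)$, so the mean of $D$ is $80/81$. By convexity the mean of $D^{-3}$ exceeds $1$.
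\item The arrows form a $3$-cycle, and all rows are small but not all are steep. The volume is $30^3-15^3=23625$. One cubic term of $D$ is at most $1/8$ and the other is at most $m_{12}m_{21}$, so $D\le9/8$.
\item The arrows are $1\to2$, $2\to1$, $3\to1$, up to a permutation (six patterns). Rows $2$ and $3$ are small, and one of them is tiny. Row $1$ is small or row $3$ is steep. The volume is
$$30(60\cdot8+30\cdot12)+20(60\cdot7+30\cdot3)=35400.$$
Since $m_{23}\le m_{21}$ and $m_{32}\le m_{31}$, we have $D\le1$.
\end{enumerate}
Therefore
$$\mu(F_0)\ge\big(2\cdot64000+2\cdot23625\cdot(8/9)^3+6\cdot35400\big)/240^3>0.027.\qedhere$$
\end{proof}

\begin{lemma}\label{square}
We have $\mu(Q)<0.026$.
\end{lemma}

\begin{proof}
We begin with a general bound. If $f$ is a positive affine function on a triangle $\Theta$, then $\int_\Theta f^{-3}$ is $|\Theta|$ divided by the product of the values of $f$ at the vertices. Apply this in each of the three variables in turn, with H\"older's inequality in the last two. For three triangles in the plane $x_3=1$, with $D>0$ on their product, we get
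\begin{equation}\label{holder}
J\le|\Theta_1||\Theta_2||\Theta_3|\;\Pi^{-1/9},
\end{equation}
where $\Pi$ is the product of the $27$ values of $D$ at triples of vertices.

Choose coordinates in which the plane of $Q$ has lattice points $(Y_1,Y_2)$ with $Y_1,Y_2$ odd, and $Q=[-1,1]^2$. A form which is non-negative on $Q$ is a multiple of $1-aY_1-bY_2$ with $|a|+|b|\le1$. The eight points $(\pm3,\pm1)$, $(\pm1,\pm3)$ form a cycle, and all of them must be excluded.

If $a\ge b\ge0$, the form excludes at most $(3,-1)$, $(3,1)$, $(1,3)$, and it excludes $(3,1)$ if it excludes any of them. It excludes all three exactly when $(a,b)$ lies in the triangle $U$ with vertices $(\frac25,\frac15)$, $(\frac12,\frac12)$, $(1,0)$, which has area $1/10$. So each form excludes an arc of at most three points. If three such arcs cover the cycle, two of them are adjacent disjoint arcs of length three, and the third contains the two remaining points.

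Up to symmetry there are two cases, each occurring in four positions. Let $(a,b)$ and $(a',b')$ run over $U$.
\begin{enumerate}
\item The forms are $(a,b)$, $(-a',b')$, $(c,-e)$, and the last one excludes $(\pm1,-3)$. Then $(c,e)$ lies in the triangle with vertices $(0,\frac13)$, $(0,1)$, $(\frac12,\frac12)$ or in its mirror image. The two contribute equally, and their total area is $1/3$. We have
$$|D|=ab'+a'b+e(a+a')+c(b-b'),\qquad\Pi=0.584\ldots$$
\item The forms are $(a,-b)$, $(-b',a')$, $(-c,-e)$, and the last one excludes $(-3,-1)$ and $(-1,-3)$. Then $(c,e)$ lies in the triangle with vertices $(\frac14,\frac14)$, $(1,0)$, $(0,1)$, of area $1/4$. We have
$$|D|=aa'-bb'+c(a'+b)+e(a+b'),\qquad\Pi=0.438\ldots$$
\end{enumerate}
In both cases $\Pi^{-1/9}<1.1$. By (\ref{holder}),
$$\mu(Q)\le4\cdot\tfrac1{100}\left(\tfrac13+\tfrac14\right)\cdot1.1<0.026.\qedhere$$
\end{proof}

\section{Proof of the main theorems}\label{final}

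\begin{proof}[Proof of Theorem \ref{main1}]
Part (1) is Proposition \ref{special}. For part (2), take an admissible triple of chambers, ordered so that $D>0$ on the product of their interiors. The determinant may vanish on the boundary, so we shrink the cones.

Choose integral normals $m$. For each $m$ choose an integral form $h_m$ which is positive on the non-zero points of the corresponding chamber, in such a way that any three of the $h_m$ are independent. Replace $m$ by $m-\tau h_m$. For small $\tau>0$ we obtain a positive triple in general position. As $\tau$ decreases to $0$, the new cones increase and exhaust the interiors of the chambers. So their integral $J(\tau)$ tends to $J(P_1,P_2,P_3)$, which is finite by Proposition \ref{chambers}.

Take cross products of adjacent normals as generators of the rays. In formula (\ref{formula}) for $J(\tau)$, all of $v,D,\Delta$ then belong to $\Q(\tau)$. If $v$ has a finite limit we use H\"older continuity, and otherwise we use (\ref{inf}). In either case $T$ is a polynomial in $\log\tau$ plus $o(1)$. Its constant term is obtained by replacing $D$ and $\Delta$ by their leading Laurent coefficients. The number $v$ is replaced by its limit if that is finite, and by its leading coefficient in (\ref{inf}) otherwise. This constant term lies in $\mathcal T$, because $\zeta(3)=\Li_3(1)$ and $\pi^2=6\Li_2(1)$.

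Since $J(\tau)$ has a finite limit, the positive powers of $\log\tau$ cancel in the sum. The limit is the sum of the constant terms with the coefficients $\varepsilon/2$. Now apply Proposition \ref{chambers}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\Lambda\subset\Z^3$ be a sublattice of finite index such that $F'=\conv(F\cap\Lambda)$ is two-dimensional. A cone in $R(F)$ has $F'$ as a face of its sail with respect to $\Lambda$. Thus
\begin{equation}\label{sub}
R(F)\subset R_\Lambda(F').
\end{equation}
Choose three vertices of $F$ which span a triangle of maximal area in $F$. Let $\Lambda$ be the lattice they generate, and use them as a basis. By maximality, all coordinates of the points of $F$ lie in $[-1,1]$. So $F\cap\Lambda$ consists of the three vertices and possibly of permutations of $(1,1,-1)$.

\noindent(I) Suppose that $F$ contains such a permutation. The four points span a parallelogram, and a point of $F$ outside it would give a larger triangle. So $F$ is this parallelogram. By (\ref{sub}) and Lemmas \ref{triangle} and \ref{square},
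$$\mu(F)\le\mu(Q)<\mu(F_0).$$

\noindent(II) Otherwise $F'$ is the basis triangle $F_0$, and (\ref{sub}) gives $\mu(F)\le\mu(F_0)$. Suppose that $F$ is not a triangle. The cones slightly larger than the cone over $F'$ lie in $R_\Lambda(F')$ by Lemma \ref{test}, and they do not contain $F$. They form an open set, so the inequality is strict.

\noindent(III) It remains to treat a triangle $F$. In our basis, $F=F_0$ and the given lattice is some $L\supset\Z^3$. Let $h$ be the sum of the coordinates.

If $L=\Z^3$, then $F$ is equivalent to $F_0$. If $L=\Z^3+\Z(\frac12,\frac12,\frac12)$, then $F$ is equivalent to $F_0'$. In this case a point $p\in L-\Z^3$ with $0<h(p)\le1$ has $h(p)=1/2$. Then $2p$ is an integer point of the plane with odd coordinates, so it lies outside $F$. Excluding $2p$ excludes $p$, and hence $\mu(F_0')=\mu(F_0)$.

In all other cases $L$ contains a point $g\in[0,1)^3$ different from $0$ and $(\frac12,\frac12,\frac12)$. Let $g'$ be the fractional part of $-g$. If $h(g)<1$ or $h(g')<1$, then $R(F)$ is empty. Otherwise we claim that, after permuting the coordinates, there is $p\in L$ with
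$$0<p_3<h(p)\le1.$$
If $h(g)=1$ or $h(g')=1$, take $p=g$ or $p=g'$ respectively. If both exceed $1$, then $g'=(1,1,1)-g$ and both are less than $2$. Some pair of coordinates of $g$ has sum different from $1$. Exchanging $g$ and $g'$ if necessary, we may assume that $g_1+g_2>1$. Then $p=g-e_1$ has the required property.

Add a large multiple of $e_1-e_2$ to $p$, and put $\bar p=p/h(p)$. The point $\bar p$ lies far out in the strip $0<x_3<1$ of the plane $h=1$. Consider the triangle whose vertices are $e_3$, $\bar p$ and the intersection of the lines $\bar pe_1$ and $e_3e_2$. It lies in $-1<x_3\le1$. It meets $x_3=0$ in the segment $e_1e_2$, and it meets $x_3=1$ in the point $e_3$. So its only points in $\Z^3$ are $e_1,e_2,e_3$.

By Lemma \ref{test}, the cones slightly larger than the cone over this triangle form an open subset of $R_\Lambda(F_0)$. They contain $p$, so they do not belong to $R(F)$. Hence $\mu(F)<\mu(F_0)$.
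\end{proof}

\end{document}
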